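\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[A short proof of blow-up at critical rotation]{A short proof of blow-up for 2D attractive Bose--Einstein condensates at the critical rotational speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar attractive condensate rotating at the frequency of its harmonic trap collapses when the coupling constant increases to the Gagliardo--Nirenberg threshold. Dinh, Nguyen and Rougerie determined the energy, the length scale and the profile of this collapse. We give a short proof of their theorem, including the convergence in $H^1\cap L^\infty$. The phase of a ground state cannot wind inside the collapsing core, and this alone makes the magnetic field cost as much energy as the trap. The proof needs no concentration-compactness lemma, no exponential decay of ground states and no spectral information on a linearized operator.
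\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A two-dimensional Bose--Einstein condensate with attractive interactions is stable only below a threshold value of the coupling constant. Near the threshold it shrinks to a point, at a rate dictated by the trap. If a harmonic trap rotates at its own frequency, the centrifugal force cancels it, and what remains is a constant effective magnetic field. Dinh, Nguyen and Rougerie~\cite{DNR} showed that the collapse nevertheless takes place at the same rate, and with the same profile, as for a gas at rest. The purpose of this note is to give an elementary proof of this fact.

For $b\in\R$ and $x^\perp=(-x_2,x_1)$, set
\[
D_b:=-i\nabla+b\,x^\perp,\qquad H^1_b:=\left\{u\in L^2(\R^2): D_bu\in L^2(\R^2)\right\}.
\]
The nonlinear Schr\"odinger (NLS) energy at rotation frequency $\Omega$ and coupling $a>0$ is
\[
\Ec^{\rm NLS}_{\Omega,a}(\phi)=\int_{\R^2}\Big(|D_\Omega\phi|^2+(1-\Omega^2)|x|^2|\phi|^2-\frac a2|\phi|^4\Big)\dx .
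\]
We work at the critical speed $\Omega=1$, and call ground states the minimizers for
\begin{equation}\label{eq:min}
E^{\rm NLS}_{1,a}:=\inf\left\{\|D_1\phi\|_{L^2}^2-\frac a2\|\phi\|_{L^4}^4\ :\ \phi\in H^1_1,\ \|\phi\|_{L^2}=1\right\}.
\end{equation}

Let $Q$ be the positive radial solution in $H^1(\R^2)$ of $-\Delta Q+Q=Q^3$. Put $a_*=\|Q\|_{L^2}^2$ and $Q_0=Q/\|Q\|_{L^2}$. Besides Sobolev embeddings and interior regularity for the Laplacian, we use the following three known facts.

\smallskip
\noindent\emph{The Gagliardo--Nirenberg inequality} \cite{Weinstein,GNN,Kwong}. The function $Q_0$ is smooth, strictly decreasing in $|x|$ and exponentially decaying, with $\|Q_0\|_{L^2}^2=\|\nabla Q_0\|_{L^2}^2=\frac{a_*}2\|Q_0\|_{L^4}^4=1$. One has
\begin{equation}\label{eq:GN}
a_*\|f\|_{L^4}^4\le 2\|f\|_{L^2}^2\|\nabla f\|_{L^2}^2,\qquad f\in H^1(\R^2).
\end{equation}
If $f\ge0$ gives equality and $\|f\|_{L^2}=\|\nabla f\|_{L^2}=1$, then $f$ is a translate of $Q_0$.

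\smallskip
\noindent\emph{The diamagnetic inequality} \cite[Theorems 7.21 and 7.22]{LL}. The space $C_c^\infty(\R^2)$ is dense in $H^1_b$, and every $u\in H^1_b$ satisfies $|u|\in H^1(\R^2)$ and
\begin{equation}\label{eq:dia}
\big|\nabla|u|\big|\le|D_bu|\quad\text{a.e.}
\end{equation}

\noindent\emph{Existence of ground states} \cite{Dinh,GLP}. The infimum \eqref{eq:min} is attained for every $0<a<a_*$.

\subsection*{Collapse in NLS theory}

The following statement is the main theorem of~\cite{DNR}.

\begin{theorem}[\textbf{Collapse at the critical speed}]\label{thm:main}\mbox{}\\
As $a\nearrow a_*$,
\begin{equation}\label{eq:energy}
E^{\rm NLS}_{1,a}=(a_*-a)^{1/2}\left(2\frac{\|xQ_0\|_{L^2}}{a_*^{1/2}}+o(1)\right).
\end{equation}
Moreover, let $0<a_n\nearrow a_*$, let $\phi_n$ be any ground state for $E^{\rm NLS}_{1,a_n}$, and set
\[
\ell_n:=\frac{(a_*-a_n)^{1/4}}{a_*^{1/4}\|xQ_0\|_{L^2}^{1/2}} .
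\]
Then there are $x_n\in\R^2$ and $\theta_n\in[0,2\pi)$ such that
\begin{equation}\label{eq:profile}
\ell_n\,\phi_n(\ell_nx+x_n)\,e^{i\ell_nx_n^\perp\cdot x+i\theta_n}\longrightarrow Q_0(x)\quad\text{strongly in }H^1\cap L^\infty(\R^2).
\end{equation}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[1.] The analogous result is due to Guo and Seiringer~\cite{GS} for $\Omega=0$, and to Lewin, Nam and Rougerie~\cite{LNR} for fixed $0<\Omega<1$; see also Guo, Luo and Yang~\cite{GLY}. The paper~\cite{DNR} also treats $\Omega\nearrow1$ and a many-body problem. We do not reprove those two results.

\item[2.] The proof in~\cite{DNR} uses two concentration-compactness arguments, the local boundedness theorem for sub-solutions, and uniform exponential decay of the ground states and of their gradients. It then controls the angular momentum by bounding the imaginary part of the ground state through the spectral gap of $-\Delta+1-Q^2$. None of these steps appears below. The imaginary part is also the key quantity in the recent work of Li, Li and Wang~\cite{LLW} on a cubic-quintic model with subcritical rotation.

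\item[3.] After rescaling, \eqref{eq:min} is a weak-field problem. For such problems without mass constraint, Bonheure, Nys and Van Schaftingen~\cite{BNV} proved uniqueness and symmetry of ground states from the non-degeneracy of $Q$, and expanded the energy to second order in the field. Wu and Zhang~\cite{WZ} recently obtained symmetry for the magnetic Pekar functional by rearrangement. Our argument does not pass through any symmetry of the ground states.

\item[4.] Bounding the magnetic energy from below through the modulus and the phase is an idea found in Erd\H{o}s~\cite{Erdos} and Loss--Thaller~\cite{LT}; see also \cite[Section~4]{DELL}. That rotation does not act on a vortex-free phase over a radial density is familiar from the repulsive case, see e.g.~\cite{AJR}. Lemma~\ref{lem:circ} is a simple local form of these ideas. Centering a blow-up sequence at its maximum is classical~\cite{GiSp}, the weighted estimate in Step~3 is of Agmon type~\cite{Agmon}, and the trial state and final matching of bounds follow~\cite{GS,DNR}. Our contribution is to combine these into a direct proof.
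\end{enumerate}
\end{remark}

Here is the plan. We rescale $\phi_n$ to have unit kinetic energy and center it at a maximum of its modulus. The Euler--Lagrange equation gives a non-zero local limit, and testing the limit equation against this limit identifies it as $Q_0$. Since $Q_0>0$, the rescaled ground states eventually have no zero in any given disc. Their phase then has no circulation there, so it cannot screen the vector potential $b\,x^\perp$. The resulting cost is $b^2\|xQ_0\|_{L^2}^2$ to leading order, which is the energy of the trap that the centrifugal force had removed. This matches the upper bound and fixes the length scale.

\section{Collapse of the NLS ground states}

We write $B_R(y)$ for the open disc of center $y$ and radius $R$, and $B_R=B_R(0)$.

\subsection{Two local estimates}

The first lemma improves \eqref{eq:dia} on a disc without vortices.

\begin{lemma}[\textbf{Magnetic energy of a vortex-free disc}]\label{lem:circ}\mbox{}\\
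Let $u\in C^1(\overline{B_R})$, and let $f$ be a continuous radial function with $0<f\le|u|$ on $\overline{B_R}$. Then
\[
\int_{B_R}\Big(|D_bu|^2-\big|\nabla|u|\big|^2\Big)\dx\ge b^2\int_{B_R}|x|^2f^2\dx .
\]
\end{lemma}

\begin{proof}
The disc is simply connected, so $u=|u|e^{iS}$ for a real $C^1$ function $S$. Then
\begin{equation}\label{eq:polar}
|D_bu|^2-\big|\nabla|u|\big|^2=|u|^2\,|\nabla S+bx^\perp|^2 ,
\end{equation}
and the right side is at least
\[
f^2\,|\nabla S+bx^\perp|^2\ge b^2|x|^2f^2+2bf^2\,x^\perp\cdot\nabla S .
\]
As $x^\perp\cdot\nabla S$ is the angular derivative of $S$, the last term has zero integral on every circle centered at the origin.
\end{proof}

The second lemma is interior regularity, made uniform in space by magnetic translations.

\begin{lemma}[\textbf{Local bounds for solutions}]\label{lem:reg}\mbox{}\\
Let $u\in H^1_b$ be a weak solution of $D_b^2u+\lambda u=a|u|^2u$. Assume that $0\le a\le a_*$ and that $|b|$, $|\lambda|$, $\|u\|_{L^2}$ and $\|D_bu\|_{L^2}$ are at most $1$. Then $u$ is smooth, $\|u\|_{H^2(B_R)}\le C_R$ for all $R>0$, and
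\begin{equation}\label{eq:point}
|u(y)|^2\le C\int_{B_2(y)}\big(|u|^2+|D_bu|^2\big)\dx\quad\text{for all }y\in\R^2 .
\end{equation}
Here $C$ is universal and $C_R$ depends only on $R$.
\end{lemma}

\begin{proof}
Let $m^2=\int_{B_{2R}}(|u|^2+|D_bu|^2)\dx\le2$. Then $\|u\|_{H^1(B_{2R})}\le C_Rm$, and by Sobolev's inequality $\|u\|_{L^6(B_{2R})}^3\le C_Rm$. The equation reads
\[
-\Delta u=2ib\,x^\perp\cdot\nabla u-(b^2|x|^2+\lambda)u+a|u|^2u ,
\]
so $\|\Delta u\|_{L^2(B_{2R})}\le C_Rm$. The interior $H^2$ estimate \cite[Theorem~8.8]{GT} gives $\|u\|_{H^2(B_R)}\le C_Rm$. Smoothness follows by iteration, because $H^k_{\rm loc}(\R^2)$ is an algebra for $k\ge2$.

Taking $R=1$ and using $H^2(B_1)\subset C(\overline{B_1})$, we get \eqref{eq:point} at $y=0$. For general $y$, apply this to $e^{iby^\perp\cdot x}u(x+y)$. This function satisfies the same hypotheses, since magnetic translations commute with $D_b$.
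\end{proof}

\subsection{Proof of the collapse}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the shorthand
\[
E_n=E^{\rm NLS}_{1,a_n},\qquad \sigma=\|xQ_0\|_{L^2},\qquad \delta_n=1-\frac{a_n}{a_*}=\sigma^2\ell_n^4 .
\]

\medskip\noindent{\bf Step 1. Upper bound and rescaling.}
By \eqref{eq:GN} and \eqref{eq:dia}, $E_n\ge0$. For real $f$ one has $|D_1f|^2=|\nabla f|^2+|x|^2f^2$. The trial state $\ell_n^{-1}Q_0(\cdot/\ell_n)$ therefore gives
\begin{equation}\label{eq:upper}
0\le E_n\le\delta_n\ell_n^{-2}+\sigma^2\ell_n^2=2\sigma^2\ell_n^2\longrightarrow0 .
\end{equation}
Set $\eps_n=\|D_1\phi_n\|_{L^2}^{-1}$ and $b_n=\eps_n^2$. We have $b_n\le1/2$ by the Landau bound: the components $P_1,P_2$ of $D_1$ satisfy $[P_1,P_2]=-2i$, so that
\[
\|D_1\phi\|_{L^2}^2-2\|\phi\|_{L^2}^2=\|(P_1-iP_2)\phi\|_{L^2}^2\ge0 .
\]
For $x_n$ and $\theta_n$ to be chosen below, define
\[
u_n(x):=\eps_n\,\phi_n(\eps_nx+x_n)\,e^{i\eps_nx_n^\perp\cdot x+i\theta_n}.
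\]
Then $D_{b_n}u_n(x)=\eps_n^2\,(D_1\phi_n)(\eps_nx+x_n)\,e^{i\eps_nx_n^\perp\cdot x+i\theta_n}$, whence
\begin{equation}\label{eq:norm}
\|u_n\|_{L^2}=\|D_{b_n}u_n\|_{L^2}=1,\qquad b_nE_n=1-\frac{a_n}2\|u_n\|_{L^4}^4 .
\end{equation}
In particular $0\le b_nE_n\le1$. The Euler--Lagrange equation of $\phi_n$ becomes
\begin{equation}\label{eq:EL}
D_{b_n}^2u_n+\lambda_nu_n=a_n|u_n|^2u_n .
\end{equation}
Testing it against $u_n$ gives $\lambda_n=1-2b_nE_n$. Thus $|\lambda_n|\le1$ and $\lambda_n\to1$, and Lemma~\ref{lem:reg} applies to $u_n$, whatever $x_n$ and $\theta_n$ are.

By \eqref{eq:point}, the smooth function $\phi_n$ tends to zero at infinity. We let $x_n$ be a maximum point of $|\phi_n|$, and choose $\theta_n$ so that $u_n(0)>0$. By \eqref{eq:norm},
\begin{equation}\label{eq:nonzero}
u_n(0)^2=\|u_n\|_{L^\infty}^2\ge\|u_n\|_{L^4}^4\longrightarrow\frac2{a_*}.
\end{equation}

\medskip\noindent{\bf Step 2. Identification of the limit.}
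The sequence $\{u_n\}_n$ is bounded in $H^2(B_R)$ for every $R$. Hence any subsequence has a further subsequence along which $b_n\to b$ and $u_n\to u$, both locally uniformly and in $H^1_{\rm loc}$. The limit satisfies
\[
M:=\|u\|_{L^2}^2\le1,\qquad K:=\|D_bu\|_{L^2}^2\le1,\qquad D_b^2u+u=a_*|u|^2u .
\]
It is smooth by Lemma~\ref{lem:reg}, and $u(0)=\max|u|>0$ by \eqref{eq:nonzero}. Testing the equation against $u$ and using \eqref{eq:GN} and \eqref{eq:dia}, we find
\[
K+M=a_*\|u\|_{L^4}^4\le2M\big\|\nabla|u|\big\|_{L^2}^2\le2MK\le K+M .
\]
So equality holds throughout. The last equality reads $M(1-K)+K(1-M)=0$, and since $M>0$ it forces $K=M=1$. The other two then say that $\|\nabla|u|\|_{L^2}=1$ and that $|u|$ is an optimizer for \eqref{eq:GN}. Its maximum is at the origin, so $|u|=Q_0$.

We may thus write $u=Q_0e^{iS}$ with $S$ smooth, real and $S(0)=0$. Since $\|D_bu\|_{L^2}=\|\nabla|u|\|_{L^2}$, identity \eqref{eq:polar} gives $\nabla S=-bx^\perp$. Taking the curl yields $b=0$, and then $S=0$.

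The limit does not depend on the subsequence. Along the whole sequence, therefore, $b_n\to0$ and $u_n\to Q_0$ locally uniformly and in $H^1_{\rm loc}$. By \eqref{eq:norm} no norm is lost in the limit, so
\begin{equation}\label{eq:L2}
u_n\to Q_0\quad\text{and}\quad D_{b_n}u_n\to-i\nabla Q_0\quad\text{strongly in }L^2(\R^2).
\end{equation}

\medskip\noindent{\bf Step 3. Convergence in $H^1\cap L^\infty$.}
By \eqref{eq:point} and \eqref{eq:L2},
\[
\limsup_{n\to\infty}\sup_{|y|\ge R+2}|u_n(y)|^2\le C\int_{|x|\ge R}\big(Q_0^2+|\nabla Q_0|^2\big)\dx ,
\]
which tends to zero as $R\to\infty$. Together with the local uniform convergence, this proves that $u_n\to Q_0$ in $L^\infty(\R^2)$.

Consequently we can fix $R$ such that $\lambda_n-a_n|u_n|^2\ge1/2$ on $\{|x|\ge R\}$ for all large $n$. For $T>0$, let $\chi=\min\{(|x|-R)_+,T\}$. We test \eqref{eq:EL} against $\chi^2u_n\in H^1_{b_n}$ and use
\[
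\rea\Big(\overline{D_{b_n}u_n}\cdot D_{b_n}(\chi^2u_n)\Big)\ge\chi^2|D_{b_n}u_n|^2-2\chi|D_{b_n}u_n||u_n||\nabla\chi|\ge-|u_n|^2|\nabla\chi|^2 .
\]
This gives $\frac12\int\chi^2|u_n|^2\dx\le\int|\nabla\chi|^2|u_n|^2\dx$. Letting $T\to\infty$, we obtain
\begin{equation}\label{eq:moment}
\int_{\R^2}(|x|-R)_+^2|u_n|^2\dx\le2\int_{|x|\ge R}|u_n|^2\dx\le2 .
\end{equation}
Hence $\|xu_n\|_{L^2}\le R+\sqrt2$. Since $b_n\to0$, it follows from \eqref{eq:L2} that
\[
-i\nabla u_n=D_{b_n}u_n-b_nx^\perp u_n\longrightarrow-i\nabla Q_0\quad\text{in }L^2(\R^2).
\]
Thus $u_n\to Q_0$ in $H^1\cap L^\infty(\R^2)$.

\medskip\noindent{\bf Step 4. Energy and blow-up length.}
Consider the gap in the diamagnetic inequality,
\[
G_n:=\int_{\R^2}\Big(|D_{b_n}u_n|^2-\big|\nabla|u_n|\big|^2\Big)\dx=1-\big\|\nabla|u_n|\big\|_{L^2}^2 .
\]
By \eqref{eq:norm} and \eqref{eq:GN},
\begin{equation}\label{eq:lower}
b_nE_n\ge1-(1-\delta_n)\big\|\nabla|u_n|\big\|_{L^2}^2=\delta_n+(1-\delta_n)G_n .
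\end{equation}
Fix $R>0$ and $0<t<1$. For large $n$ we have $|u_n|\ge tQ_0$ on $\overline{B_R}$. Lemma~\ref{lem:circ} inside this disc and \eqref{eq:dia} outside it give
\[
G_n\ge t^2b_n^2\int_{B_R}|x|^2Q_0^2\dx .
\]
Since $t$ and $R$ are arbitrary, $G_n\ge(1-o(1))\sigma^2b_n^2$. Put $s_n=\ell_n/\eps_n$ and divide \eqref{eq:lower} by $\sigma^2\ell_n^2b_n$. With \eqref{eq:upper}, the result is
\[
2\ge\frac{E_n}{\sigma^2\ell_n^2}\ge(1-o(1))\big(s_n^2+s_n^{-2}\big)=(1-o(1))\Big(2+\big(s_n-s_n^{-1}\big)^2\Big).
\]
Therefore $s_n\to1$ and $E_n=(2+o(1))\sigma^2\ell_n^2$. As ground states exist for all $0<a<a_*$ and the sequence $\{a_n\}_n$ was arbitrary, this is \eqref{eq:energy}.

Finally, the left side of \eqref{eq:profile} equals $s_nu_n(s_nx)$. In the norm of $H^1\cap L^\infty(\R^2)$,
\[
\|s_nu_n(s_n\cdot)-Q_0\|\le\max\{1,s_n\}\,\|u_n-Q_0\|+\|s_nQ_0(s_n\cdot)-Q_0\|\longrightarrow0 ,
\]
by Step 3 and the continuity of dilations on $H^1(\R^2)$ and on $C_0(\R^2)$. This proves \eqref{eq:profile}.
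\end{proof}

\begin{remark}[\textbf{The angular momentum}]
To pass from $\Omega=1$ to $\Omega\nearrow1$, the argument of~\cite{DNR} uses that the angular momentum of $u_n$ is $o(b_n)$. We did not need this estimate, but it can be read off from the proof above. The angular momentum is $\int x^\perp\cdot J_n\dx$, where $J_n=\ima(\overline{u_n}\nabla u_n)$ satisfies
\[
\big|J_n+b_nx^\perp|u_n|^2\big|^2=|u_n|^2\Big(|D_{b_n}u_n|^2-\big|\nabla|u_n|\big|^2\Big).
\]
By \eqref{eq:lower} and Step 4, $G_n=O(b_n^2)$. Take $R$ large and set $\tau_n=\|xu_n\|_{L^2(|x|\ge2R)}$. The region $|x|\ge2R$ contributes at most $\tau_nG_n^{1/2}+b_n\tau_n^2$, and \eqref{eq:moment} gives $\limsup_n\tau_n^2\le8\int_{|x|\ge R}Q_0^2\dx$. On $B_{2R}$, for large $n$, we have $u_n=|u_n|e^{iS_n}$ with $\|\nabla S_n\|_{L^2(B_{2R})}=O(b_n)$ by \eqref{eq:polar}. Since $Q_0$ is radial,
\[
\int_{B_{2R}}x^\perp\cdot J_n\dx=\int_{B_{2R}}\big(|u_n|^2-Q_0^2\big)\,x^\perp\cdot\nabla S_n\dx=o(b_n).
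\]
Dividing by $b_n$ and letting $n\to\infty$, then $R\to\infty$, proves the estimate.
\end{remark}

\end{document}
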